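\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,times}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\tod}{\stackrel{d}{\to}}
\newcommand{\eps}{\varepsilon}

\title{The connectivity-profile of random increasing $k$-trees:\\
all distances and growing $k$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find the asymptotic value of the expected connectivity-profile of
random increasing $k$-trees, with no restriction on the distance or on
$k$. We also find the limit laws of the profile below the height. When
$k$ grows with the size, a phase transition occurs: beyond an explicit
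curve the profile is much smaller than its mean, and stable laws appear.
\end{abstract}

\section{Introduction}

A random increasing $k$-tree grows from a $k$-clique, the root-clique, by
the addition of $n$ vertices. Each new vertex is joined to all vertices of
a uniformly chosen $k$-clique of the current graph. Fix $j$ vertices of
the root-clique. The \emph{connectivity-profile} $X_{n;d,j}$ counts the
added vertices at distance $d$ from this set. For $j=1$ it lists the level
sizes of a breadth-first search from a root-vertex.

Darrasse, Hwang, Bodini and Soria \cite{DHBS} studied this profile for
fixed $k$. They found the asymptotics of $\E(X_{n;d,j})$ for $d=O(\log n)$
and stated a limit law for bounded $d$. The later paper \cite{DHS} develops
the estimates for the mean by several analytic methods, again with limit
laws in certain cases. Cooper, Frieze and Uehara \cite{CFU} proved that
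the height is asymptotic to $\alpha_+\log n$, where
$\alpha_+\sim1/(k\log2)$ for large $k$; their proof allows
$k=o(\log^{1/3}n)$. We know of no limit theorem for the profile with
growing $k$.

Our first result, Theorem~\ref{thm-mean}, removes all restrictions from
the estimate for the mean. It gives an asymptotic equivalent of
$\E(X_{n;d,j})$ uniformly in $k\ge2$, in $1\le j\le k$, and in $d$ up to
the largest possible distance, which is about $n/k$.

We then ask whether the mean describes the profile. For fixed $k$ it does,
whenever $d\le(1-\eps)\alpha_+\log n$ (Theorem~\ref{thm-fixed}). For
$k\to\infty$, at any speed, the answer depends on $j/k$ and on
$(\log n)/(kd)$, and Theorem~\ref{thm-grow} gives the phase diagram. For
instance, if $j=1$ and $d\ge3$, the limit law is stable of index
\[
 \gamma=\lim\bigl(1-n^{-1/(k(d-2))}\bigr)
\]
when $\gamma>1/2$, and the level is empty with high probability when
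$\gamma<1/2$; see Table~\ref{tb}. The limit theorems leave out the boundary
at which the levels become empty and, for growing $k$, the levels $d=1,2$.

\begin{table}[h]
\centering
\begin{tabular}{|l||c|c|}\hline
Regime & Size of $X=X_{n;d,j}$ & Limit law\\\hline
$k$ fixed, below the height & $\E X$ & martingale limit\\\hline
$k\to\infty$, $j=k$, below the height & $\E X$ & as in recursive trees\\\hline
$k\to\infty$, $j=1$, $\gamma=1$ & $k^{o(1)}\E X$ & constant\\\hline
$k\to\infty$, $j=1$, $1/2<\gamma<1$ & $k^{1-1/\gamma+o(1)}\E X$ & stable of index $\gamma$\\\hline
\end{tabular}
\caption{\emph{Some special cases of the limit theorems.}}\label{tb}
\end{table}

Several ingredients come from earlier work. The classification of cliques
by distance is used in \cite{DHBS,CFU}, and its coupon-collector reading
in \cite{KKV}. Our saddle-point formula is in the tradition of Moser and
Wyman's work on Stirling numbers \cite{MW}. The use of additive martingales
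and Yule processes follows \cite{Big,CKMR}, and Theorem~\ref{thm-fixed}
is the analogue of results for search trees and recursive trees
\cite{CKMR,FHN}. The transition for growing $k$ resembles the one for sums
of random exponentials \cite{BBM}. Laws like those of our stable phase
occur as fixed points of the smoothing transformation \cite{DL}, and in
populations with a fixed number of rare mutations \cite{NCA}. Our main
tool for uniformity in $k$ is log-concavity, which replaces the analysis
of a differential system of order $k$.

Section~\ref{sec-gf} describes the model and its generating functions.
Section~\ref{sec-mean} treats the mean. The limit laws are stated in
Section~\ref{sec-ld}, and proved there and in Section~\ref{sec-stable}.

\section{Random increasing $k$-trees, ranks and generating functions}
\label{sec-gf}

Throughout, $k\ge2$, $j$ and $d\ge1$ may depend on $n$, and $X=X_{n;d,j}$.
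The letters $c,C$ denote positive constants. Put
\[
 (a_1,a_2,\dots)=(j,j-1,\dots,1,\ k,k-1,\dots,1,\ k,k-1,\dots,1,\ \dots),
 \qquad r_i=a_i/k .
\]
We call the displayed runs \emph{blocks}. Let $L$ and $L'$ be the total
lengths of the first $d-1$ and the first $d$ blocks. Thus
$L'=j+(d-1)k$, and $L=L'-k$ except that $L=0$ for $d=1$.

\paragraph{Ranks.}
A $k$-clique has type $(\ell,a)$ if $a\ge1$ of its vertices are at distance
$\ell$ and the others at distance $\ell+1$. A vertex attached to it is at
distance $\ell+1$ and changes no earlier distance. Of the $k$ new cliques,
$k-a$ have type $(\ell,a)$ and $a$ have type $(\ell,a-1)$, where $(\ell,0)$
means $(\ell+1,k)$. Number the types $0,1,2,\dots$ in this order, starting
from $(0,j)$.

The \emph{rank} $\rk(v)$ of a vertex is the number of the type of the
clique to which it was attached. Its \emph{parent} is the vertex that
created this clique. Vertices attached to the root-clique have rank $0$ and
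form generation $0$. Given the genealogy, the children of a vertex of rank
$i$ independently have rank $i+1$ with probability $r_{i+1}$, and rank $i$
otherwise. A vertex $v$ is at distance $d$ exactly when $L\le\rk(v)<L'$.

\paragraph{Generating functions.}
Along a line of descent the ranks form a Markov chain. Let $c_l$ be the
probability that it is in $[L,L')$ after $l$ steps, and let $D$ be the
number of steps it takes from $L$ to $L'$. Then
$\sum_lc_l(kz)^l=R(z)\prod_{i\le L}a_iz/(1-(k-a_i)z)$, where
\begin{equation}\label{R}
 R(z)=\sum_{l\ge0}\P(D>l)(kz)^l
 =\sum_{L<l\le L'}\frac1{a_lz}\prod_{L<i\le l}\frac{a_iz}{1-(k-a_i)z}.
\end{equation}
Let $P_n(w)$ be the generating polynomial of the expected generation
sizes. There are $ki+1$ cliques after $i$ steps, so
$P_{i+1}=P_i+(1+kwP_i)/(ki+1)$. Hence $1+kwP_n(w)$ equals
$Q(w):=\prod_{0\le i<n}(1+kw/(ki+1))$. Reversing the coefficients of $Q$, we get
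\begin{equation}\label{exact}
 \E X=\frac1k\sum_lc_l\,[w^{l+1}]Q(w)=\frac{a_1\cdots a_L}{T_n}\,[z^N]\Phi(z),
\end{equation}
where
\[
 N=n-L-1,\qquad T_n=\prod_{0\le i<n}(ki+1),\qquad
 \Phi(z)=R(z)\,\frac{\prod_{0\le i<n}(1+(ki+1)z)}{\prod_{1\le i\le L}(1-(k-a_i)z)} .
\]

\paragraph{Log-concavity.}
Log-concavity of functions, or of sequences without internal zeros, is
preserved by convolution, by multiplication by exponentials, and by
passing to tails. We use the following facts, with absolute constants.
\begin{itemize}
\item[(L1)] A log-concave density $f$ with mean $a$ and variance
$\varsigma^2$ satisfies $f\le1/\varsigma$ everywhere, and $f\ge c/\varsigma$
on $[a-c\varsigma,a+c\varsigma]$; see \cite[Section 5]{LV}. By concavity of
$\log f$, it follows that $f(a+h)\sim f(a)$ when $h=o(\varsigma)$.
\item[(L2)] A log-concave law on $\mathbb Z$ with variance $V$ has all its
atoms at most $2/\sqrt{1+4V}$, and entropy at most
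$\frac12\log(2\pi e(V+\frac1{12}))$
\cite[Theorem 1.1, Proposition 3.1]{BMM}. If its mean is an integer,
Jensen's inequality therefore shows that the atom at the mean is at least
$(2\pi e(V+\frac1{12}))^{-1/2}$. Its fourth central moment is
$O((1+V)^2)$, because its tails decay geometrically on the scale $\sqrt{1+V}$.
\end{itemize}

\paragraph{Continuous time.}
Let every clique receive new vertices at rate $1/k$, and start the clock
when the first vertex arrives. Each vertex then has children at rate $1$,
so the first vertex founds a Yule tree. Further vertices of generation
$0$, the \emph{immigrants}, arrive at rate $1/k$ and found independent
copies of this tree. Write $\tau_v$ for the birth time of $v$. Let
$\tilde Y(h)$ count the vertices at distance $d$ born by time $h$, and let
$Y(h)$ count those in the first tree only. Then $X=\tilde Y(\tau_n)$, and
$X$ is independent of $\tau_n$.

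Let $S_i$ be a sum of independent exponential variables of rates
$r_1,\dots,r_i$. Generation $l$ of the Yule tree has expected size $h^l/l!$
at time $h$. Therefore
\begin{equation}\label{mp}
 m(h):=\E Y(h)=\sum_lc_l\frac{h^l}{l!}=e^hp(h),\qquad p(h):=\P(S_L\le h<S_{L'}).
\end{equation}
The function $p$ is the convolution of the law of $S_L$ with the tail of
$S_{L'}-S_L$, so it is log-concave. Its Laplace transform is
\[
 \hat p(\sigma)=\frac1\sigma\Bigl(\prod_{i\le L}\frac{r_i}{r_i+\sigma}
 -\prod_{i\le L'}\frac{r_i}{r_i+\sigma}\Bigr)\qquad(\sigma>-1/k).
\]
The tilted density $f(h)=e^{-\sigma h}p(h)/\hat p(\sigma)$ is a mixture of
the laws of sums of exponential variables of rates
$r_1+\sigma,\dots,r_l+\sigma$, with $L<l\le L'$. Its mean
$\mu(\sigma)=-\hat p'(\sigma)/\hat p(\sigma)$ decreases from $\infty$ to $0$, and
\begin{equation}\label{mu}
 0\le\mu(\sigma)-\sum_{i\le L}\frac1{r_i+\sigma}\le
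 \begin{cases}1/\sigma&\text{if }\sigma>0,\\ k/(\sigma+1/k)&\text{always.}\end{cases}
\end{equation}
Given a time $t$, define the \emph{saddle point} $\sigma_n$ by
$\mu(\sigma_n)=t$, and put $\theta_n=1+\sigma_n>1/2$. Unless stated
otherwise, $t=\log n$.

Let $Z$ have the log-concave law proportional to $c_l\theta_n^{-l}$. By
\eqref{mp}, at $\sigma=\sigma_n$ the density $f$ is that of a sum of $Z+1$
exponential variables of rate $\theta_n$. Its variance is thus
\begin{equation}\label{var}
 \varsigma^2=(\theta_nt+\Var Z)/\theta_n^2 .
\end{equation}
So if $t\to\infty$ and $\theta_n$ is bounded, (L1) gives
\begin{equation}\label{ratio}
 m(t+h)\le Ce^{\theta_nh}m(t)\quad(h\in\mathbb R),\qquad
 m(t+h)\sim e^{\theta_nh}m(t)\quad(h=o(\sqrt t)).
\end{equation}

\section{Expected connectivity-profile}\label{sec-mean}

By \eqref{exact}, $X=0$ if $N<0$, and $\E X=a_1\cdots a_L/T_n$ if $N=0$. For
$N\ge1$ let $\rho\in(0,1/(k-1))$ solve $\rho\Phi'(\rho)/\Phi(\rho)=N$, and put
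\[
 V=\Bigl(z\frac{\mathrm d}{\mathrm dz}\Bigr)^2\log\Phi(z)\Big|_{z=\rho},\qquad
 \Lambda=\frac{a_1\cdots a_L}{T_n}\cdot\frac{\Phi(\rho)}{\rho^N\sqrt{2\pi V}} .
\]
Write $H_n$ for the $n$th harmonic number.

\begin{theorem}\label{thm-mean}
The following hold uniformly in $k\ge2$, $1\le j\le k$ and all $d\ge1$
with $N\ge1$.
\begin{itemize}
\item[(i)] $c\Lambda\le\E X\le C\Lambda$, with absolute constants.
\item[(ii)] Again with absolute constants,
\[
 \frac{\E X}{\Lambda}=1+O\Bigl(\frac1N+\frac{\log^2k}d\Bigr),\qquad\text{and}\qquad
 \frac{\E X}{\Lambda}=1+O\Bigl(\frac1N+\frac1L\Bigr)\quad\text{if }L\ge2H_n .
\]
Moreover, as $n\to\infty$, throughout the range $L\ge2H_n$,
\begin{equation}\label{far}
 \E X\sim\frac{\sqrt{2\pi N}\,(N/e)^N}{N!}\,\Lambda .
\end{equation}
\item[(iii)] As $n\to\infty$ with $L=O(\log n)$,
\begin{equation}\label{near}
 \E X\sim\frac{\Gamma(1+1/k)}{\theta_n\,\Gamma(\theta_n+1/k)}\;n\,p(\log n).
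\end{equation}
\end{itemize}
\end{theorem}

Together, \eqref{far} and \eqref{near} cover all values of the parameters.
For fixed $k$, the single formula $\E X\sim\Lambda$ holds as soon as $d$
and $n-kd$ tend to infinity.

\begin{proof}
Put $\vartheta=1/(k\rho)>1/2$. The function $\Phi(\rho z)/\Phi(\rho)$ generates
a sum $U$ of the following independent log-concave variables:
\begin{itemize}
\item[--] Bernoulli variables $B_i$, $0\le i<n$, with
$\P(B_i=0)=\vartheta/(\vartheta+i+1/k)$;
\item[--] geometric variables $U_i\ge0$, $1\le i\le L$, of ratio $(1-r_i)/\vartheta$;
\item[--] a variable $U_0$ with $\P(U_0=l)$ proportional to $\P(D>l)\vartheta^{-l}$.
\end{itemize}
We have $\E U=N$, $\Var U=V$ and $\E X/\Lambda=\sqrt{2\pi V}\,\P(U=N)$. If
$\vartheta>1$, each of $U_0,\dots,U_L$ is stochastically smaller than a geometric
variable of ratio $1/\vartheta$. Since $\sum\E B_i\le N$,
\begin{equation}\label{Lth}
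 L+1\le\sum_i\P(B_i=0)\le1+\vartheta H_n .
\end{equation}

\emph{The variance.} We claim that $V\ge c\min(N,L+1)$. If
$\vartheta\ge n$, every summand vanishes with probability at least $1/2$.
Its variance is then at least half its mean, and $V\ge N/2$. Now let
$\vartheta<n$, and note that $n\ge2$. The terms with $i<\vartheta/2$
contribute at most $3\vartheta$ to the sum in \eqref{Lth}. The other terms
contribute at least $c\vartheta$, and satisfy $\Var B_i\ge\P(B_i=0)/3$. So
$V\ge c(L+1)$. This proves the claim, and (i) follows from (L2).

\emph{A local limit estimate.} Let $s^2$ be one plus the largest variance of
a summand. We show that
\begin{equation}\label{llt}
 \sqrt{2\pi V}\,\P(U=N)=1+O(s^2/V).
\end{equation}
By (i) we may assume that $A=V/s^2$ is large. Let
$\varphi(\omega)=\E e^{\mathrm i\omega(U-N)}$. The characteristic function of a
Bernoulli or geometric variable of variance $V'$ has squared modulus at most
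$(1+4V'\sin^2(\omega/2))^{-1}$. By concavity of the logarithm,
\[
 |\varphi(\omega)|\le(1+s^2\omega^2/3)^{-A/4}\qquad(|\omega|\le\pi).
\]
The fourth central moments of the summands are $O(s^4)$ and have sum
$O(s^2V)$. Hence, for $|\omega|\le c/s$,
\[
 \log\varphi(\omega)=-V\omega^2/2+\mathrm i\kappa_3\omega^3+O(s^2V\omega^4),
\]
with $\kappa_3=O(sV)$ real. For $|u|\le A^{1/6}$ the real part of
$\varphi(u/\sqrt V)$ is therefore $e^{-u^2/2}(1+O((u^4+u^6)/A))$. The remaining
values of $u$ contribute $O(1/A)$ to the inversion integral. This gives \eqref{llt}.

\emph{Proof of (ii).} If $\vartheta\ge2$, then $s=O(1)$, and the error in
\eqref{llt} is $O(1/N+1/(L+1))$, where $L+1\ge d$. By \eqref{Lth}, this case
includes $L\ge2H_n$.

Let $\vartheta<2$ and put $\eps=1-(1-1/k)/\vartheta<3/4$. There are $d-1$
indices $i\le L$ with $a_i=1$, so $V\ge(d-1)/(4\eps^2)$. Also
$\Var U_i\le\eps^{-2}$ for $i\ge1$. If $\vartheta>1+1/k$, then
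$1-1/\vartheta\ge\eps/2$, so $\|U_0\|_2=O(1/\eps)$. If $\vartheta\le1+1/k$,
then $1/(k\vartheta)\ge\eps/2$. Formula \eqref{R} expresses $U_0$ as a mixture
of sums of shifted geometric variables, whence
\[
 \|U_0\|_2\le\sum_{1\le a\le k}\frac{\sqrt2}{\eps+(a-1)/(k\vartheta)}
 =O\Bigl(\frac{\log k}\eps\Bigr).
\]
Thus $s^2/V=O(\log^2k/d)$ for $d\ge2$. For $d=1$ the claimed bound follows from (i).

It remains to prove \eqref{far} for fixed $N$. Then $\sum\E B_i\le N$ forces
$\vartheta+n\ge n(n-1)/(2N)$. So $\max\E B_i\to0$, and $U_0+\dots+U_L\to0$ in
$L^2$. Hence $V\to N$ and $U$ is asymptotically Poisson with mean $N$, as required.

\emph{Proof of (iii).} By \eqref{mu}, $\sigma_n\le(L+1)/t$, so $\theta=\theta_n$
is bounded. Let $\Pi_1$ be the Bernoulli sum generated by
$Q(\theta w)/Q(\theta)$, and let $\Pi_2$ be Poisson with mean $\theta t$. Take
both independent of $Z$. By \eqref{exact} and \eqref{mp},
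\[
 \frac{\E X}{m(t)}=\frac{Q(\theta)}{k\theta n^\theta}\cdot
 \frac{\P(\Pi_1-1=Z)}{\P(\Pi_2=Z)} .
\]
By Stirling's formula, the first factor is asymptotic to the constant in
\eqref{near}. Both $\Pi_1-1$ and $\Pi_2$ have mean and variance
$\theta t+O(1)$. By the local limit theorem for Bernoulli sums and Poisson
variables, their mass functions differ by $o(t^{-1/2})$ uniformly, and by $o(1)$ in
$\ell^1$. By (L2) and \eqref{var}, the two probabilities above differ by
\[
 o\bigl(\min\{t^{-1/2},(1+\Var Z)^{-1/2}\}\bigr)=o(1/\varsigma).
\]
Finally, $\P(\Pi_2=Z)=f(t)/\theta\ge c/\varsigma$ by (L1).
\end{proof}

\section{Limiting distributions}\label{sec-ld}

\paragraph{Fixed $k$.} Put
\[
 g(r)=\log\Bigl(1+\frac\sigma r\Bigr)-\frac{1+\sigma}{r+\sigma}.
\]
The sum $\sum_{1\le a\le k}g(a/k)$ increases with $\sigma>-1/k$ and has one
zero $\sigma_+>0$. The height constant of \cite{DHBS} is given by
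$1/\alpha_+=\sum_{1\le a\le k}(\sigma_++a/k)^{-1}$.

\begin{theorem}\label{thm-fixed}
Fix $k$ and $j$, and let $d/\log n\to\alpha\in[0,\alpha_+)$. Define
$\sigma\ge-1/k$ by $1/\alpha=\sum_{1\le a\le k}(\sigma+a/k)^{-1}$, and put
$\theta=1+\sigma$. Then
\[
 \frac X{\E X}\tod\frac{\theta\,\Gamma(\theta+1/k)}{\Gamma(1+1/k)}
 \lim_{n\to\infty}n^{-\theta}\sum_{v\le n}\ \prod_{i\le\rk(v)}\Bigl(1+\frac\sigma{r_i}\Bigr),
\]
where $v$ runs over the added vertices. The right side exists almost
surely, is positive, and has mean one.
\end{theorem}

\paragraph{Growing $k$.}
In a random recursive tree, mark each edge independently with probability
$x$. Let $\rk(v)$ be the number of marks between $v$ and the root. For
$\sigma\ge0$ put
\[
 M_{x,\sigma}=\lim_{n\to\infty}\frac{\Gamma(2+\sigma)}{n^{1+\sigma}}
 \sum_{v\le n}\Bigl(1+\frac\sigma x\Bigr)^{\rk(v)},\qquad M_{0,0}=1.
\]
We shall see that this almost sure limit is positive, with mean one, in all
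cases where it is used. For $x=1$ it is the limit of the normalized profile of recursive trees
at depth $(1+\sigma)\log n$; see \cite{FHN}. Let $\mathcal S_\gamma$ be an
independent positive stable variable, with
$\E e^{-\lambda\mathcal S_\gamma}=e^{-\lambda^\gamma}$. In particular $\mathcal S_1=1$.

For $0<x\le1$ define $\xi=\xi(x)>0$ and $\sigma_c=\sigma_c(x)$ by
\[
 e^{-\xi}=(1-e^{-\xi})^x,\qquad\sigma_c=\frac x{e^\xi-1},
\]
and put $\xi(0)=\sigma_c(0)=0$. Note that $\xi(1)=\log2$ and $\sigma_c(1)=1$.
Finally, define $\beta$ by $\E(e^{S_j};S_j\le\beta)=1$.

\begin{theorem}\label{thm-grow}
Let $n,k\to\infty$ and $d\ge3$, and suppose that
\[
 \frac jk\to x\in[0,1],\qquad\frac{\log n-k\xi(x)}{k(d-2)}\to y\le\infty .
\]
If $y>\log2$, put $\sigma_*=1/(e^y-1)\in[0,1)$.
\begin{itemize}
\item[(a)] If $y<\log2$, then $\P(X=0)\to1$.
\item[(b)] If $y>\log2$ and $\sigma_*<\sigma_c$, then all limit points of
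$\sigma_n$ lie in $[0,\sigma_c)$. Along any subsequence with
$\sigma_n\to\sigma$, we have $X/\E X\tod M_{x,\sigma}$.
\item[(c)] If $y>\log2$ and $\sigma_*\ge\sigma_c$, then for some constants $b_n>0$,
\[
 \frac X{b_n}\tod M_{x,\sigma_c}^{1/\gamma}\,\mathcal S_\gamma,\qquad
 \gamma=\frac{1+\sigma_c}{1+\sigma_*}.
\]
If $x>0$ or $j=1$, one can take
\[
 b_n=\frac{\kappa\,n}{\Gamma(2+\sigma_*)}\,\P(S_j\ge\beta,\ S_L\le\log n<S_{L'}),
\]
where $\kappa=\frac{1-\gamma}\gamma\bigl(\Gamma(1-\gamma)\,\E M_{1,\sigma_*}^\gamma\bigr)^{1/\gamma}$
for $\gamma<1$, and $\kappa=1$ for $\gamma=1$.
\end{itemize}
\end{theorem}

The limits $x$ and $y$ always exist along subsequences. When $\gamma<1$, the
limit in (c) has infinite mean, so $X/\E X\to0$ in probability. When
$1<j=o(k)$, our normalization is defined only implicitly. For $j=1$ it is
particularly simple.

\begin{corollary}\label{cor}
Let $j=1$, $d\ge3$, $k\to\infty$ and $1-n^{-1/(k(d-2))}\to\gamma\in(\frac12,1]$.
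Then $\sigma_n\to1/\gamma-1$ and $k^{\sigma_n}X/\E X\tod\kappa\mathcal S_\gamma$.
In particular, if
\[
 \frac{\log n}{k(d-2)}-\log\log k\to z\in[-\infty,\infty],
\]
then $X/\E X\to\exp(-e^{-z})$ in probability.
\end{corollary}

\paragraph{Additive martingales.}
Suppose that $r_i\to\bar r_i>0$ for each fixed $i$. Let
$\sigma\ge-\inf\bar r_i$ and $\theta=1+\sigma>0$. In the Yule tree with the
probabilities $\bar r_i$, the process
\[
 W(u)=e^{-\theta u}\sum_{\tau_v\le u}w_{\rk(v)},\qquad
 w_i=\prod_{l\le i}(1+\sigma/\bar r_l),
\]
is a non-negative martingale, because
$(1-\bar r_{i+1})w_i+\bar r_{i+1}w_{i+1}=\theta w_i$. Call its limit $W$. The size
of the tree is asymptotic to $\mathcal Ee^u$, where $\mathcal E$ is
exponential with mean one and independent of the jump chain. So if
$\bar r_i\equiv x$, then $M_{x,\sigma}$ exists, is independent of $\mathcal E$, and
\begin{equation}\label{WM}
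 W=W_{x,\sigma}:=\mathcal E^{1+\sigma}M_{x,\sigma}/\Gamma(2+\sigma).
\end{equation}
We couple all values of the parameters on one Yule tree, using one uniform
variable per vertex to decide whether the rank increases.

\begin{lemma}\label{lem-mart}
Let $Z_n$ count the vertices of the Yule tree that are born by a time
$t_n\to\infty$ and have rank in a given set, which may depend on $n$. Let
$J_i(u)\E Z_n$ be the expected contribution to $Z_n$ of the subtree of a
vertex of rank $i$ born at time $u$. Suppose that
$J_i(u)\to w_ie^{-\theta u}$ for fixed $i$ and $u$, and that for some $q\in(1,2]$,
\begin{equation}\label{jumps}
 \lim_{A\to\infty}\limsup_{n\to\infty}\E\sum_{\tau_v>A}J_{\rk(v)}(\tau_v)^q=0 .
\end{equation}
Then $Z_n/\E Z_n\to W$ in $L^1$, $\E W=1$, and $W>0$ almost surely.
\end{lemma}

\begin{proof}
The conditional expectation of $Z_n/\E Z_n$ at time $u\le t_n$ is
$\mathcal M(u)=\sum_{\tau_v\le u}J_{\rk(v)}(u)$. This martingale has finite
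variation, and its jumps are $J_{\rk(v)}(\tau_v)$. Since $q\le2$, the
Burkholder--Davis--Gundy inequality bounds $\E|\mathcal M(t_n)-\mathcal M(A)|^q$
by a constant times the expectation in \eqref{jumps}. For fixed $A$,
$\mathcal M(A)\to W(A)$ almost surely, and in $L^1$ by Scheff\'e's lemma.
Hence $W(A)$ is Cauchy in $L^1$, and the first two claims follow.

Let $W^{[v]}$ be the martingale limit in the subtree of a child $v$ of the
root. These variables are independent and identically distributed. For every $A$,
\[
 W=e^{-\theta A}W'+\sum_{\tau_v\le A}e^{-\theta\tau_v}W^{[v]},
\]
where $v$ runs over those children and $W'$ is a copy of $W$. As $\E W=1$,
we get $\P(W^{[v]}>0)>0$. The root has infinitely many children, so $W>0$.
\end{proof}

For $\sigma>0$ put
\[
 G(r)=\int_0^rg=r\log(1+\sigma/r)-\log(1+r/\sigma).
\]
The function $(r+\sigma)g(r)$ decreases from $\infty$ to $-1$, so $G$ first
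increases from $0$ and then decreases. Also, $G(x)$ increases with $\sigma$
and vanishes at $\sigma=\sigma_c(x)$. It follows that $\sigma_c(x)$ increases
with $x$. It also follows, for $0<\sigma\le\sigma_c(x)$ and $\delta>0$, that $g(x)<0$ and
\begin{equation}\label{G}
 G(r)-G(x)\ge c\,(x-r)\qquad(\delta\le r\le x).
\end{equation}
If $\sigma<\sigma_c(x)$, this holds with $\delta=0$, locally uniformly in $x$.

\begin{proposition}\label{prop}
Let $t\to\infty$ be any sequence of times whose saddle points satisfy
$\sigma_n\to\sigma$. Suppose that either
\begin{itemize}
\item[(A)] $k$ and $j$ are fixed and $\sigma<\sigma_+$, or
\item[(B)] $k\to\infty$, $j/k\to x>0$, $d\ge2$ and $\sigma<\sigma_c(x)$.
\end{itemize}
Then $Y(t+h)/m(t)\to e^{\theta h}W$ in $L^1$ for every real $h$, with $W>0$ and $\E W=1$.
\end{proposition}

\begin{proof}
By \eqref{ratio}, it suffices to apply Lemma~\ref{lem-mart} at time $t'=t+h$.

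\emph{An upper bound for $J_i$.} For $i<L'$ define
$p_i,\hat p_i,f_i,\varsigma_i$ as $p,\hat p,f,\varsigma$ were defined, but
starting from rank $i$ and always with the tilt $\sigma_n$. Put
$w_{n,i}=\prod_{l\le i}(1+\sigma_n/r_l)$. The function $p_0$ is at least the
convolution of $p_i$ with the law of $S_i$, with equality for $i\le L$. Thus
$\hat p_i\le w_{n,i}\hat p_0$, and
\begin{equation}\label{J}
 J_i(u)=e^{-u}\frac{p_i(t'-u)}{p_0(t')}\le
 w_{n,i}e^{-\theta_nu}\frac{f_i(t'-u)}{f_0(t')},
\end{equation}
again with equality for $i\le L$.

For $L\le i<L'$ we have $p_i(u)=1-(1-e^{-u/k})^{L'-i}$, so $e^{u/k}p_i(u)$ is
non-decreasing. By convolution this holds for all $i<L'$. With
$\eps=\sigma_n+1/k$ we deduce $f_i\le\eps$, and so $\varsigma_i\ge c/\eps$.
If $i\le L$, then $\varsigma_0^2\le\varsigma_i^2+i/\eps^2$. If $i>L$, then
$L'=O(i)$ in both (A) and (B), and $\varsigma_0\le\sqrt2L'/\eps$. Hence
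$\varsigma_0\le C(1+i)\varsigma_i$, and (L1) gives
\begin{equation}\label{Jbound}
 J_i(u)\le C(1+i)\,w_{n,i}\,e^{-\theta_nu}.
\end{equation}
This also holds for $i\ge L'$, where $J_i=0$.

\emph{Convergence of $J_i$.} Fix $i$ and $u$, passing to subsequences as
needed. If $w_i=0$, use \eqref{Jbound}. Suppose that $w_i>0$ and $i\le L$. Then
$f_0$ is the convolution of $f_i$ with a law of bounded mean and variance,
and $\varsigma_i\to\infty$ by \eqref{var}. By (L1) and dominated convergence,
$f_0(t')\sim f_i(t'-u)$, and \eqref{J} applies. If $i>L$, we are in case (A) with
bounded $d$, so $\sigma=-1/k$. Then $w_i>0$ only if $i<j$ and $d=1$. In that case
$w_i=(j-i)/j$ and $p_i(t')\sim(j-i)e^{-t'/k}$, which again gives the required limit.

\emph{Condition \eqref{jumps}.} For $\sigma'>-1/k$, summing over generations gives
\[
 \E\sum_{\rk(v)=i}e^{-(1+\sigma')\tau_v}
 =\frac{1+\sigma'}{r_{i+1}+\sigma'}\prod_{l\le i}\frac{r_l}{r_l+\sigma'} .
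\]
In view of \eqref{Jbound}, it suffices to find fixed $q\in(1,2]$ and
$\sigma'\in(\sigma,q\theta-1)$ such that, for large $n$ and all $i$,
\begin{equation}\label{psi}
 \sum_{l\le i}\psi(r_l)\le C-ci,\qquad
 \psi(r)=q\log(1+\sigma_n/r)-\log(1+\sigma'/r).
\end{equation}
Indeed, the expectation in \eqref{jumps} is then $O(e^{-cA})$.

Suppose first that $\sigma>-1/k$ in (A), or $\sigma>0$ in (B). Take $q=1+\delta$ and
$\sigma'=\sigma+\delta\theta-\delta^2$, with $\delta$ small. Since $r_l+\sigma$ is bounded below,
$\psi(r_l)\le\delta g(r_l)+O(\delta^2)$ uniformly for large $n$. So it is
enough to prove \eqref{psi} with $g$ in place of $\psi$. In (A), this holds because
the sum of $g$ over a full block is negative. In (B), $g(r)+\log r$ is Lipschitz, so
\[
 g(r_l)\le k\bigl(G(r_l)-G(r_l-1/k)\bigr)+O(1/k).
\]
Apply \eqref{G} at $j/k$ and at $1$. It shows that the average of $g$ over any
initial segment of any block is at most $-c$.

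If $\sigma=-1/k$ in (A), take $q=2$ and any admissible $\sigma'$. Then $\psi$ is
bounded above and $\psi(1/k)\to-\infty$. If $\sigma=0$ in (B), take $q=2$ and
$\sigma'=1/2$. The average of $\psi$ over an initial segment of a block is then at most
$C\int_0^1\log(1+|\sigma_n|/r)\dd r-\log(3/2)$, and the integral tends to zero.
\end{proof}

\paragraph{Return to discrete time.}
The time $\tau_n$ is a sum of independent exponential variables of rates $l+1/k$,
$1\le l<n$. Thus $ne^{-\tau_n}\tod\mathcal G$, where $\mathcal G$ has the gamma
law of shape $1+\lim1/k$.

\begin{lemma}\label{lem-transfer}
Let $t=\log n$. Suppose that $\tilde Y(t)/b_n\tod\Upsilon\in(0,\infty)$, and that
\begin{equation}\label{reg}
 \bigl(\tilde Y(t+h)-e^{\theta h}\tilde Y(t)\bigr)/b_n\to0\quad\text{in probability, for every real }h.
\end{equation}
Then $X/b_n\tod\Xi$. The law of $\Xi$ is determined by
$\mathcal G^\theta\Xi\stackrel d=\Upsilon$, with independent factors.
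\end{lemma}

\begin{proof}
By monotonicity, \eqref{reg} holds uniformly for bounded $h$. Since
$\tau_n-t$ is tight, $(ne^{-\tau_n})^\theta X/b_n\tod\Upsilon$. The two factors
are independent, and the characteristic function of $\log\mathcal G$ has no
zeros. Take logarithms and divide characteristic functions.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-fixed}]
By \eqref{mu}, $\sigma_n\to\sigma<\sigma_+$. Apply Proposition~\ref{prop} to the
tree of each vertex $v$ of generation $0$. By \eqref{ratio} and dominated convergence,
\[
 \tilde Y(t+h)/m(t)\to e^{\theta h}\tilde W\ \text{ in }L^1,\qquad
 \tilde W=\sum_ve^{-\theta\tau_v}W^{(v)},\qquad\E\tilde W=1+\frac1{k\theta},
\]
where the $W^{(v)}$ are independent copies of $W$. The variable $\tilde W$ is also the limit of the
martingale $e^{-\theta u}\bigl(\frac1{k\theta}+\sum_{\tau_v\le u}w_{\rk(v)}\bigr)$, in which
the sum runs over all trees. For fixed $k$ we have $ne^{-\tau_n}\to\mathcal G$ almost surely. So
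$\tilde W=\mathcal G^\theta\lim n^{-\theta}\sum_{v\le n}w_{\rk(v)}$, with
independent factors. The convergence now follows from
Lemma~\ref{lem-transfer} and \eqref{near}. The mean is one because
$\E\mathcal G^\theta=\Gamma(1+\theta+1/k)/\Gamma(1+1/k)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-grow}(b)]
Put $K=k(d-2)$. For fixed $\sigma'>0$, \eqref{mu} gives
\begin{equation}\label{mulim}
 \mu(\sigma')=k\log(1+x/\sigma')+K\log(1+1/\sigma')+o(K).
\end{equation}
Here $x>0$, $\log(1+x/\sigma_c)=\xi$ and $\log(1+1/\sigma_c)<y$. So for
$\sigma'$ slightly below $\sigma_c$ we eventually have $\mu(\sigma')<t$, that is,
$\sigma_n<\sigma'$. By \eqref{ratio}, the immigrants add $O(m(t)/k)$ to
$\E\tilde Y(t+h)$. Proposition~\ref{prop}, Lemma~\ref{lem-transfer} and
\eqref{WM} give $X/m(t)\tod M_{x,\sigma}/\Gamma(2+\sigma)$. Now use \eqref{near}.
\end{proof}

\section{The stable phase}\label{sec-stable}

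We keep the assumptions of Theorem~\ref{thm-grow}. Write $t=\log n$,
$K=k(d-2)$, $\theta_c=1+\sigma_c$, $\theta_*=1+\sigma_*$ and $F(u)=1-e^{-u/k}$.

\paragraph{Pioneers.}
A \emph{pioneer} is a vertex of rank $j$ whose parent has rank $j-1$. We have
\[
 Y(t)=\sum_{v}Y^*_v(t-\tau_v),
\]
where $v$ runs over the pioneers of the first tree. The $Y^*_v$ are
independent copies of the process $Y^*$ obtained by replacing $(j,d)$ with $(k,d-1)$. Put
$m^*=\E Y^*$.

Let $Z(u)$ be the number of vertices of rank $j-1$ in the first tree at time
$u$. Given the process $Z$, the pioneers of that tree arrive as a Poisson
process of intensity $Z(u)/k$. Their mean intensity is $e^u$ times the density of $S_j$, namely
\[
 \nu(u)=\frac jke^{(1-1/k)u}F(u)^{j-1},\qquad
 (\log\nu)'(u)=1-\frac1k+\frac{j-1}{k(e^{u/k}-1)}\ge\frac12 .
\]
Thus $\int_0^\beta\nu=1$, $\int_0^{\beta-A}\nu\le e^{-A/2}$ and $\beta/k\to\xi$.
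The pioneers in the trees of the immigrants have mean intensity
$k^{-1}\int_0^u\nu\le2\nu(u)/k$.

\begin{proof}[Proof of Theorem~\ref{thm-grow}(a)]
With high probability, $\tau_n\le t+\sqrt k$ and no pioneer is born before
$\beta-\sqrt k$. For $u\ge\beta-\sqrt k$ we have
$e^{-2u}\nu(u)\le e^{-2k\xi+o(k)}$. This is clear if $x=0$. If $x>0$, it holds because
$-\eta+x\log(1-e^{-\eta})$ equals $-2\xi$ at $\eta=\xi$ and decreases
afterwards, as $\sigma_c\le1$. Chernoff's bound gives
$m^*(h)\le e^{2h}\binom{2k}k^{2-d}$. So the pioneers born after
$\beta-\sqrt k$ contribute at most
\[
 \exp\bigl(2(t-k\xi-K\log2)+o(K)\bigr)=o(1)
\]
to $\E\tilde Y(t+\sqrt k)$.
\end{proof}

From now on we are in case (c). Call a sequence of times $u$ \emph{good} if
$(t-u)/K\to y$. For such $u$, \eqref{mu} shows that the saddle point of $Y^*$ at
time $t-u$ tends to $\sigma_*<1=\sigma_c(1)$. By Proposition~\ref{prop},
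\begin{equation}\label{good}
 Y^*(t-u+h)/m^*(t-u)\to e^{\theta_*h}W_*\ \text{ in }L^1,\qquad W_*=W_{1,\sigma_*}.
\end{equation}
As the sequence is arbitrary, this is uniform on intervals with good endpoints.

The function $\chi(h)=e^{-(1-1/k)h}m^*(h)$ is log-concave and non-decreasing. By
\eqref{mu} and \eqref{ratio}, its logarithmic derivative at $y_2K$ tends to
$1/(e^{y_2}-1)$. Hence, for fixed $0<y_1<y_2<\infty$,
\begin{equation}\label{chi}
 \chi(y_1K+O(1))\le e^{-cK}\chi(y_2K).
\end{equation}

The next lemma shows that the intensity of the pioneers is already a random
multiple of its mean when the first of them arrives.

\begin{lemma}\label{lem-Z}
Let $x>0$, $u/k\to\xi$ and $\liminf\nu(u)>0$. Then
$Z(u)/(k\nu(u))\to W_c:=W_{x,\sigma_c}$ in $L^1$, with $W_c>0$ and $\E W_c=1$.
\end{lemma}

\begin{proof}
We apply Lemma~\ref{lem-mart}. For $i<j$, the expected number of vertices
of rank $i$ at time $h$ is
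$\pi_i(h)=e^h\binom jiF(h)^i(1-F(h))^{j-i}$. With $s=u-h$,
\[
 J_i(h)=\frac{(j-i)e^{(1-1/k)s}F(s)^{j-1-i}}{k\nu(u)}
 =\frac{j-i}j\,e^{-(1-1/k)h}\,\frac{F(s)^{j-1-i}}{F(u)^{j-1}} .
\]
For fixed $i$ and $h$ this tends to $(1+\sigma_c/x)^ie^{-\theta_ch}$.

Next, $\pi_i(h)J_i(h)=\P(I=i)$, where $I$ is binomial with parameters $j-1$
and $F(h)/F(u)$. Vertices of rank $i$ are born with intensity
$\pi_i'(h)\le\pi_i(h)(1+i/(kF(h)))$. For $h\ge1$, the variable $I/(kF(h))$ is
bounded in $L^2$. So for $q=1+\eps/2$ and $A\ge1$, the Cauchy--Schwarz
inequality bounds the expectation in \eqref{jumps} by
\begin{equation}\label{int}
 C\int_A^u\bigl(\E J_I(h)^\eps\bigr)^{1/2}\dd h .
\end{equation}

The variable $j-1-I$ is binomial with mean at least $c_0s$, where $c_0>0$
depends only on $x$. Fix $\delta<\xi$ with $c_0\log(1/(2\delta))>2$. For
$s\le\delta k$ we have $J_I(h)\le Ck^{-1}e^s(2\delta)^{j-1-I}$. Hence, for small $\eps$,
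\[
 \E J_I(h)^\eps\le Ck^{-\eps}\exp\bigl(\eps s-c_0s(1-(2\delta)^\eps)\bigr)
 \le Ck^{-\eps}e^{-\eps s}.
\]
For $s>\delta k$ we use
\[
 \log J_I(h)\le\Theta:=-(1-1/k)h+(j-1-I)\log F(s)-(j-1)\log F(u).
\]
As a function of $\eta=h/k$, the quantity $\E\Theta/k$ vanishes at $0$. It
converges in $C^1[0,\xi-\delta/2]$ to
\[
 \xi-\eta+r\log(1-e^{\eta-\xi})=-G(r),\qquad r=\sigma_c(e^{\xi-\eta}-1),
\]
where $G$ is taken at $\sigma=\sigma_c$. By \eqref{G}, $\E\Theta\le-ch$ for large
$n$. Since $\log F(s)$ is bounded and $\E I=O(h)$, the binomial moment generating
function gives $\E J_I(h)^\eps\le e^{-c\eps h+C\eps^2h}$. For small $\eps$,
\eqref{int} is therefore $O(e^{-cA})+o(1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-grow}(c) when $x>0$ or $j=1$]
Here $\beta\to\infty$ and $(\log\nu)'(\beta+h)\to\theta_c$, so
$\nu(\beta+h)\to\theta_ce^{\theta_ch}$. Put
\[
 \bar m=\int_\beta^tm^*(t-u)\nu(u)\dd u=n\,\P(S_j\ge\beta,\ S_L\le t<S_{L'}),
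 \qquad\zeta(u)=\frac{m^*(t-u)\nu(u)}{\bar m}.
\]
The function $\zeta$ is log-concave and has integral one on $[\beta,\infty)$.
Since $\beta$ is good, $\zeta(\beta+h)/\zeta(\beta)\to e^{-(\theta_*-\theta_c)h}$.
It follows that $\zeta(\beta)\to\theta_*-\theta_c$, by dominated convergence if
$\gamma<1$ and by Fatou's lemma if $\gamma=1$. Thus
\begin{equation}\label{top}
 m^*(t-\beta)/\bar m\to(1-\gamma)/\gamma .
\end{equation}

\emph{Restriction to a window.} There is a good $\beta'\ge\beta+\sqrt k$ with
$\int_{\beta'-\sqrt k}^\infty\zeta\to0$, and with $\beta'/k\to\xi$ if $x>0$. Indeed, for
$x>0$ and any $\delta>0$, concavity gives $(\log\zeta)'\le-c(\delta)$ beyond
$\beta+\delta k$. So the mass of $\zeta$ beyond $\beta+2\delta k$ tends to zero, and we let
$\delta\to0$ slowly. For $j=1$, $\zeta(u)$ is proportional to $\chi(t-u)$. By
\eqref{chi}, its mass beyond $t-y_1K$ tends to zero for each $y_1<y$, and we let
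$y_1\to y$ slowly.

Since $(\log\nu)'\le3$ beyond $\beta$, the pioneers born after $\beta'$
contribute $o(\bar m)$ to $\E\tilde Y(t+h)$. With probability at least
$1-2e^{-A/2}$, no pioneer is born before $\beta-A$. For fixed $A$, the integral of
$\zeta$ over the window $\mathcal I=[\beta-A,\beta']$ is bounded. So the
immigrants' pioneers born in $\mathcal I$ contribute $O(\bar m/k)$ in mean.
Only the pioneers of the first tree born in $\mathcal I$ remain. Integrating
\eqref{good} over $\mathcal I$ and letting $A\to\infty$ proves \eqref{reg},
with exponent $\theta_*$ and normalization $\bar m$.

\emph{The Laplace transform.} The contribution of these pioneers to
$Y(t)/\bar m$ has Laplace transform
\[
 \E\exp\Bigl(-\int_{\mathcal I}\phi(u)\frac{Z(u)}k\dd u\Bigr),\qquad
 \phi(u)=1-\E e^{-\lambda Y^*(t-u)/\bar m},
\]
and $\phi\nu\le\lambda\zeta$. Uniformly on $\mathcal I$, the $L^1$ distance
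between $Z/(k\nu)$ and $W_c$ tends to zero. For $x>0$ this is Lemma~\ref{lem-Z}. For
$j=1$, $Z$ is a Yule process of rate $1-1/k$, and we take for $W_c$ its
exponential martingale limit, whose $L^2$ distance from $Z(u)/(k\nu(u))$ is at most $e^{-u/4}$.
The transform is therefore
$\E\exp(-W_c\int_{\mathcal I}\phi\nu)+o(1)$.

If $\gamma=1$, then $m^*(t-u)/\bar m\to0$ uniformly on $\mathcal I$, by
\eqref{top}. The uniform integrability in \eqref{good} then gives
$\phi\nu\sim\lambda\zeta$ on $\mathcal I$, and $\int_{\mathcal I}\phi\nu\to\lambda$.
If $\gamma<1$, dominated convergence gives
\[
 \int_{\mathcal I}\phi\nu\to\int_{-A}^\infty
 \Bigl(1-\E\exp\Bigl(-\lambda\frac{1-\gamma}\gamma W_*e^{-\theta_*h}\Bigr)\Bigr)
 \theta_ce^{\theta_ch}\dd h .
\]
As $A\to\infty$ this tends to
$\Gamma(1-\gamma)(\lambda(1-\gamma)/\gamma)^\gamma\,\E W_*^\gamma$. Using \eqref{WM} for
$W_*$ and $W_c$, we obtain in both cases
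\[
 \frac{\tilde Y(t)}{\bar m}\tod\mathcal E^{\theta_*}\cdot
 \frac\kappa{\Gamma(2+\sigma_*)}\,M_{x,\sigma_c}^{1/\gamma}\,\mathcal S_\gamma .
\]
Lemma~\ref{lem-transfer} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-grow}(c) when $x=0$]
Now $t/K\to y$ and $\gamma=1/\theta_*$. We first show that $\P(Y(t)>0)\to1$ and
\begin{equation}\label{reg0}
 Y(t+h)/Y(t)\to e^{\theta_*h}\quad\text{in probability.}
\end{equation}
A vertex of rank $i-1<j$ has its first descendant of rank $i$ after a mean time
\[
 \sum_{l\ge1}\frac{(1-r_i)^{l-1}}l=\frac{\log(1/r_i)}{1-r_i}.
\]
Rank $j-1$ is therefore reached in mean time $O(j\log(ek/j))=o(k)$. From then on,
$Z$ dominates a Yule process of rate $1-1/k$.

Fix $0<y_1<y_2<y$. By the above, with high probability at least
$\exp((1-1/k)(t-y_2K)-o(k))$ pioneers are born by time $t-y_2K$. Let $\Sigma$ be the sum of
$m^*(t-\tau_v)$ over the pioneers of the first tree born by time $t-y_1K$. With high probability,
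\[
 \Sigma\ge e^{(1-1/k)t-o(k)}\chi(y_2K).
\]
Since $\nu(u)\le e^{(1-1/k)u}$, the later pioneers contribute at most
$CKe^{(1-1/k)t}\chi(y_1K+h)$ to $\E Y(t+h)$. By \eqref{chi}, their
contribution is $o(\Sigma)$ in probability. This remains true if $y_1\to y$
slowly enough.

All birth times that occur in $\Sigma$ are then good. Conditioning on them
and using \eqref{good}, we get $Y(t+h)-e^{\theta_*h}Y(t)=o(\Sigma)$ in
probability. Since $W_*>0$, for each $\delta>0$ there is $\eps>0$ such that
$\P(Y^*(t-u)<\eps m^*(t-u))\le\delta$ for all these times $u$ and large $n$. Markov's
inequality then gives $\P(Y(t)<\eps\Sigma/2)\le2\delta$. This proves \eqref{reg0}.

Let $\varphi_n(\lambda)=\E e^{-\lambda Y(t)/b_n}$, with $b_n$ chosen so that
$\varphi_n(1)=1/2$. At a fixed time $h>0$, the Yule tree has a geometric size of
mean $e^h$. With high probability all its vertices have rank $0$, since
$r_1\to0$. The branching property and \eqref{reg0} give
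\[
 \varphi_n(\lambda e^{\theta_*h})=\frac{\varphi_n(\lambda)}{e^h-(e^h-1)\varphi_n(\lambda)}+o(1).
\]
The map on the right is a homeomorphism of $[0,1]$ that multiplies
$1/\varphi_n-1$ by $e^h$. Taking $\lambda=1$ and $\lambda=e^{-\theta_*h}$, we find that
$\varphi_n(\lambda)\to1/(1+\lambda^\gamma)$ for all $\lambda>0$. This is the Laplace
transform of $\mathcal E^{\theta_*}\mathcal S_\gamma$.

Finally, the first vertex has children of rank $0$ at rate $1-r_1\ge1/2$.
Their trees have the same law as those of the immigrants, which arrive at rate
$1/k$. By the exponential formula for Poisson processes,
\[
 \E e^{-(\tilde Y-Y)(t+h)/b_n}\ge\bigl(\E e^{-Y(t+h)/b_n}\bigr)^{2/k}\to1 .
\]
So the immigrants are negligible, and Lemma~\ref{lem-transfer} gives
$X/b_n\tod\mathcal S_\gamma$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Here $\gamma=1-e^{-y}$, and \eqref{mulim} with $x=0$ gives
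$\sigma_n\to\sigma_*=1/\gamma-1$. For $j=1$ we have $e^{(1-1/k)\beta}=k$, whence
$\bar m=k\,m(t-\beta)$. Since $t\ge ck$, we have $\beta=o(\sqrt t)$. By \eqref{ratio} and \eqref{near},
\[
 \bar m\sim k^{-\sigma_n}m(t)\sim k^{-\sigma_n}\Gamma(2+\sigma_*)\,\E X,
\]
which proves the limit law. For fixed $a>0$, \eqref{mu} gives
$\mu(a/\log k)=K(\log\log k-\log a+o(1))$. Hence $\sigma_n\log k\to e^{-z}$.
If $z>-\infty$, then $\gamma=1$ and $\kappa\mathcal S_\gamma=1$. If $z=-\infty$, then
$k^{\sigma_n}\to\infty$. The last claim follows in both cases.
\end{proof}

\end{document}
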